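\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\varepsilon}\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pt}{\partial_t}\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}\newcommand{\gm}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\jr}{\langle r\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of long time existence]
{A short proof of long time existence for semilinear wave equations on asymptotically flat space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

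\begin{abstract}
We give a short proof of C.~Wang's lower bounds for the lifespan of small
solutions to wave equations with power nonlinearity, on asymptotically flat
space-times satisfying a local energy assumption. One argument, built on the
classical Morawetz multiplier and duality, treats all the dimensions and powers
concerned. It uses no microlocal local energy estimates, and it requires neither
a stationary split metric nor compactly supported data. In the three dimensional
critical case it improves the known bound $\exp(c\ep^{-2\sqrt2})$ to
$\exp(c\ep^{-2-\sqrt2})$, which is sharp in general.
\end{abstract}

\maketitle

\section{Introduction}

The Strauss conjecture \cite{John,Strauss81} predicts that small solutions to
$\Box u=|u|^p$ in $\R^{1+n}$ are global precisely when $p$ exceeds the positive
root $p_c(n)$ of $(n-1)p^2-(n+1)p-2$. Thus $p_c(3)=1+\sqrt2$ and $p_c(4)=2$. In
these two dimensions, global existence for $p>p_c(n)$ is also known on many
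curved backgrounds, see \cite{HMSSZ,WaYu,LMSTW,MW}. We are concerned with the
lifespan when $p\le p_c(n)$, for the problem
\begin{equation}\label{nlw}
\Box_g u=F_p(u),\qquad u(0,\cdot)=u_0,\quad \pt u(0,\cdot)=u_1
\end{equation}
on an asymptotically flat space-time $(M,g)$. Here $p\ge2$,
$F_p\in C^{1,1}_{loc}(\R)$, and
\begin{equation}\label{Fp}
|F_p^{(j)}(u)|\les |u|^{p-j},\qquad j=0,1,2,\quad\text{for a.e. } |u|\le1 .
\end{equation}

Under a local energy assumption, and for data of size $\ep$, Wang \cite{Wang}
proved existence for $F_2=u^2$ up to time $\exp(c\ep^{-2})$ when $n=4$, and for
all time when $n\ge5$. For $n=3$ he obtained the sharp lifespan in the range
$2\le p<p_c(3)$. At $p=p_c(3)$ he reached $\exp(c\ep^{-2\sqrt2})$ for metrics
that are stationary and split near infinity, and $\exp(c\ep^{-\sqrt2})$ for
general metrics and compactly supported data. Dai, Fang and Wang \cite{DFW}
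later obtained $\exp(c\ep^{-2\sqrt2})$ in greater generality, in particular on
slowly rotating Kerr space-times. On the Schwarzschild space-time, Lai and Zhou
\cite{LaZh} proved the upper bound $\exp(C\ep^{-2-\sqrt2})$ and left its
optimality open.

There are three separate arguments in \cite{Wang}. The one for $n\ge4$ combines
the microlocal local energy estimates of Metcalfe and Tataru \cite{MeTa} with
trace estimates derived from the theory of Muckenhoupt weights. The one for split
metrics uses in addition a functional calculus, interpolation and the
Christ--Kiselev lemma. The one for compactly supported data is by duality and
interpolation. Local energy norms of fractional order are also the basis of
\cite{MW,DFW}. Recently, Adamson, Metcalfe and Wang \cite{AMW} gave a physical
space proof of global existence for $p>p_c(3)$, using weights adapted to the flat
light cone. It concerns damped waves on Minkowski space-time with compactly
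supported data.

In this paper we replace the three arguments by one. Beyond the hypotheses, it
takes for granted only the inequalities of Hardy, Sobolev and Bernstein and the
solvability of linear wave equations.

The idea is as follows. At the critical power, each of the roughly $\ln T$ dyadic
annuli in $\{1\le r\le T\}$ contributes the same amount to the forcing term.
Adding these contributions in $\ell^q$ costs a factor $(\ln T)^{1/q}$ and leads to
the lifespan $\exp(c\ep^{-q(p-1)})$. The bounds above correspond to $q=1$ and
$q=2$, and we show that $q=p$ is admissible. We decompose the forcing term, rather
than the solution, in frequency. The wave generated by each piece is estimated
only at the integer regularities $\dot H^1$, $L^2$ and $\dot H^{-1}$. The first
estimate comes from a multiplier, and the other two from Green's formula. The
pieces are then added by an elementary inequality if $p>2$, and by almost
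orthogonality if $p=2$.

Several ingredients are borrowed. The multiplier is that of \cite{St,MeSo}. The
reduction to a small perturbation near infinity, and the use of duality to pass
from $\dot H^1$ to $L^2$, come from \cite{WaYu,LMSTW,Wang}. Norms of type
$L^p_rL^2_\om$ were used for this problem in \cite{LiZh,LdSo,HMSSZ,FaWa}. Our
summation inequality is one half of the identity $(L^2,L^\infty)_{1-2/p,p}=L^p$
\cite{BL}, and real interpolation with exponent $p$ already appears in
\cite[Section 6]{Wang}, for free waves on split metrics. Integrating in time
before summing over frequencies is a device of Chemin and Lerner \cite{ChLe}. Our
contribution is the $\ell^p$ treatment of the forcing term in Theorem
\ref{thm-ST}, together with the bilinear estimate \eqref{dual2}, which takes the
place of \cite{MeTa}.

\section{Notation and setup}

\subsection{Notation}
We write $x=r\om$, $\jr=(1+r^2)^{1/2}$, $\pa=(\pt,\nabla)$, and
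\[
\Omega=(x^i\pa_j-x^j\pa_i)_{i<j},\qquad Y=(\nabla,\Omega),\qquad Z=(\pa,\Omega).
\]
Repeated indices are summed, with Greek ones running from $0$ to $n$. The symbol
$Z^a$ denotes any product of $|a|$ of the fields $Z$, and $\|Z^{\le\nu}u\|$ is the
sum of $\|Z^au\|$ over $|a|\le\nu$. Space-time norms are taken over a finite
interval $0\le t\le T$, and the constants implicit in $\les$ do not depend on $T$.
We abbreviate $L^q_tL^2_x$ to $L^qL^2$, and call
$\cE=C([0,T];H^1(\R^n))\cap C^1([0,T];L^2(\R^n))$ the energy class.

Let $I_0=[0,2)$, $I_l=[2^l,2^{l+1})$ for $l\ge1$, and $A_l=\{x:|x|\in I_l\}$. For a
norm $B$, put
$\|f\|_{\ell^\sigma_qB}=\|(2^{\sigma l}\|1_{A_l}f\|_B)_{l\ge0}\|_{\ell^q}$. The
local energy norms are
\begin{gather*}
\|f\|_E=\|f\|_{L^\infty L^2}+\|f\|_{\ell^{-1/2}_\infty L^2L^2},\qquad
\|u\|_{LE}=\|\pa u\|_E+\|\jr^{-1}u\|_E,\\
N=L^1L^2+\ell^{1/2}_1L^2L^2 .
\end{gather*}
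By the Cauchy--Schwarz inequality on each $A_l$,
\begin{equation}\label{EN}
\iint|f_1f_2|\,dx\,dt\le\|f_1\|_E\|f_2\|_N,\qquad
\|bf\|_N\le\|b\|_{\ell^1_1L^\infty}\|f\|_E .
\end{equation}

To a function $f$ we attach the profile
\[
f^\sharp(t,r)=r^{(n-1)/2}\|f(t,r\,\cdot)\|_{L^2(\Sp^{n-1})} .
\]
Its norms in $r$ always refer to the measure $dr$, so that
$\|f^\sharp\|_{L^2_r}=\|f\|_{L^2_x}$. Given $2\le p<\infty$, we set $s=1/2-1/p$, and
we measure solutions and forcing terms by
\begin{align*}
\|u\|_W&=\|u^\sharp\|_{L^\infty_tL^p_r}
 +\sup_{l\ge0}2^{-l/p}\|u^\sharp\|_{L^p_tL^p_r(I_l)},\\
\|F\|_S&=\Big\|\Big(2^{l/p}\sum_{q=1,2}\|F^\sharp\|_{L^1_tL^q_r(I_l)}\Big)_{l\ge0}\Big\|_{\ell^p}.
\end{align*}
Note that $W=E$ when $p=2$. H\"older's inequality in $l$ gives
$\|F\|_{L^1L^2}\les\|F\|_S$.

\subsection{Space-times}
The setting is that of \cite{Wang}. We have $M=\R^+\times\Sigma$ and
$\Sigma=\R^n\setminus\cK$, where $\cK$ is empty or is a compact subset of
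$\{r<R_0\}$ with smooth boundary. In the norms above, integrands defined on
$\Sigma$ are taken to be zero on $\cK$. The smooth Lorentzian metric $g$ satisfies
\begin{equation}\tag{H1}\label{H1}
g=m+g_1+g_2,\qquad \pa^ag_j\in\ell^{|a|+j-1}_1L^\infty(M)
\quad\text{for $j=1,2$ and all $a$},
\end{equation}
where $m=\mathrm{diag}(-1,1,\dots,1)$ and the tensor $g_1$ is radial, that is,
invariant under spatial rotations. As usual,
$\Box_g=|g|^{-1/2}\pa_\al|g|^{1/2}g^{\al\be}\pa_\be$.

\subsection{Local energy assumption}
Fix $R_1>R_0$ and a smooth cutoff $\psi_{R_1}$ equal to $0$ for $r<R_1$ and to $1$
for $r>R_1+1$. Let
\[
\|u\|_{LE_g}=\|\pa u\|_{L^\infty L^2}
+\|\psi_{R_1}\pa u\|_{\ell^{-1/2}_\infty L^2L^2}
+\|u\|_{\ell^{-3/2}_\infty L^2L^2}.
\]
We assume that for each $\nu\ge0$ the solution to $\Box_gu=F$ with data
$(u_0,u_1)$ obeys
\begin{equation}\tag{H2}\label{H2}
\|\pa^{\le\nu}u\|_{LE_g}\les\|u_0\|_{H^{\nu+1}}+\|u_1\|_{H^\nu}
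+\|\pa^{\le\nu}F\|_{L^1L^2}.
\end{equation}
In \cite{Wang} this is stated on $[0,\infty)$. It then holds on $[0,T]$ uniformly
in $T\ge1$, as one sees by extending $F$ across $t=T$ by a higher order reflection
and a cutoff. For $\nu=0$, extension by zero gives it for all $T>0$.

As in \cite{Wang}, the forward well-posedness of the linear problem is understood
to be part of \eqref{H2}. If a boundary condition is imposed on $\pa\cK$, it is
linear and homogeneous, and the data are required to satisfy the usual
compatibility conditions.

\section{Main results}

From now on $k=[n/2]+1$. With a smooth radial cutoff $\chi$ that vanishes for
$r\le R_0$ and equals $1$ near infinity, we define
\begin{equation}\label{data}
\|(u_0,u_1)\|_{D^\nu}=\|Y^{\le\nu}u_0\|_{H^1}+\|Y^{\le\nu}u_1\|_{L^2}
+\|\chi\,\Omega^{\le\nu}u_1\|_{\dot H^{s-1}} .
\end{equation}
Hardy's inequality and duality give
$\|f\|_{\dot H^{s-1}}\le\|f\|_{L^2}+\|f\|_{\dot H^{-1}}\les\|\jr f\|_{L^2}$. Hence
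different cutoffs give equivalent norms, and for data supported in a fixed ball
\eqref{data} is equivalent to the norm of $H^{\nu+1}\times H^\nu$.

We begin with the quadratic problem in high dimensions.

\begin{thm}\label{thm1}
Let $n\ge4$ and $F_2(u)=u^2$, and assume \eqref{H1} and \eqref{H2}. There are
$c,\ep_0>0$ such that, if $\|(u_0,u_1)\|_{D^k}\le\ep\le\ep_0$, then \eqref{nlw} has
a unique solution up to time
\[
T_\ep=\begin{cases}\exp(c\ep^{-2}),&n=4,\\ \infty,&n\ge5.\end{cases}
\]
\end{thm}

In three dimensions we have the following.

\begin{thm}\label{thm2}
Let $n=3$ and $2\le p\le1+\sqrt2$, and assume \eqref{Fp}, \eqref{H1} and
\eqref{H2}. There are $c,\ep_0>0$ such that, if
$\|(u_0,u_1)\|_{D^2}\le\ep\le\ep_0$, then \eqref{nlw} has a unique solution up to
time
\[
T_\ep=\begin{cases}c\,\ep^{-\frac{p(p-1)}{1+2p-p^2}},&2\le p<1+\sqrt2,\\
\exp(c\ep^{-2-\sqrt2}),&p=1+\sqrt2.\end{cases}
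\]
\end{thm}

\begin{rem}
Theorem \ref{thm1} is \cite[Theorem 3.1]{Wang}. Theorem \ref{thm2} contains both
parts of \cite[Theorem 3.2]{Wang}, since $2+\sqrt2>2\sqrt2$. The space-time bounds
in the precise versions of those theorems are recovered in Section
\ref{sec-norms}.
\end{rem}

\begin{rem}
The finite values of $T_\ep$ are of optimal order already on Minkowski space-time,
see \cite{Ld,Zh} for $n=3$ and \cite{TaWa} for $n=4$. To our knowledge, the
critical bound in Theorem \ref{thm2} was not previously known on curved
backgrounds.
\end{rem}

Both results are special cases of Theorem \ref{thm-main}, where the solution space
and the uniqueness class are specified. Section \ref{sec-Sob} contains four
elementary lemmas. In Section \ref{sec-ST} we prove the space-time estimate for
small perturbations of the flat wave operator, and in Section \ref{sec-exist} we
deduce the existence results. Section \ref{sec-disc} discusses some consequences.

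\section{Sobolev-type estimates}\label{sec-Sob}

Throughout this section $n\ge3$ and $2\le p<\infty$. The first inequality below is
Strauss's radial lemma \cite{Strauss77}.

\begin{lem}[Trace estimates]\label{lem-trace}
For $f\in\cE$,
\begin{equation}\label{tr1}
\|f^\sharp(t)\|_{L^\infty_r}^2\le2\|f(t)\|_{L^2}\|\nabla f(t)\|_{L^2},\qquad
\|f\|_W\les\|f\|_E+\|f\|_{LE}.
\end{equation}
For $f\in W\cap LE$, $l\ge1$ and $p\le q\le\infty$,
\begin{equation}\label{tr2}
\|f^\sharp\|_{L^\infty_tL^\infty_r(I_l)}
+\min(2^l,T)^{-1/p}\|f^\sharp\|_{L^p_tL^q_r(I_l)}\les\|f\|_{W\cap LE}.
\end{equation}
\end{lem}

\begin{proof}
Integrating $\pa_r|f|^2$ from $r$ to $\infty$ gives
$f^\sharp(t,r)^2\le2\int_{|x|>r}|f||\pa_rf|\,dx$, hence the first bound in
\eqref{tr1}. The second follows from it by H\"older's inequality between $L^2$ and
$L^\infty$.

For $l\ge1$, Sobolev's inequality on the unit subintervals of $I_l$ gives, at each
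time,
\[
\|f^\sharp\|_{L^q(I_l)}\les\|f^\sharp\|_{L^p(I_l)}+\|\pa_rf^\sharp\|_{L^2(I_l)}
\les\|f^\sharp\|_{L^p(I_l)}+\big\||\nabla f|+\jr^{-1}|f|\big\|_{L^2(A_l)}.
\]
The right side is $\les\|f\|_{W\cap LE}$ in $L^\infty_t$, and therefore
$\les T^{1/p}\|f\|_{W\cap LE}$ in $L^p_t$. It is also
$\les2^{l/p}\|f\|_{W\cap LE}$ in $L^p_t$. For the first term this is the definition
of $W$, and for the second we use H\"older's inequality between $L^2_t$ and
$L^\infty_t$.
\end{proof}

Next we decompose the low frequencies. Fix a real radial
$\varphi\in C_0^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Let $\Pi_0$ be the
Fourier multiplier with symbol $1-\varphi(2\xi)$, and for $j\ge1$ let $\Pi_j$ have
symbol $\varphi(2^j\xi)-\varphi(2^{j+1}\xi)$. Then $\sum_{j\ge0}\Pi_j=1$ strongly on
$L^2$, and
\begin{equation}\label{bern}
\|\Pi_jf\|_{\dot H^{-\sigma}}\les2^{j\sigma}\|\Pi_jf\|_{L^2},\qquad
j\ge0,\quad\sigma=1,2 .
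\end{equation}

\begin{lem}[Forcing terms]\label{lem-force}
We have
$\big\|\big(2^{j(1-s)}\|\Pi_jF\|_{L^1L^2}\big)_{j\ge0}\big\|_{\ell^p}\les\|F\|_S$.
\end{lem}

\begin{proof}
The term $j=0$ is bounded by $\|F\|_{L^1L^2}$. Let $j\ge1$ and
$\|\phi\|_{L^2}=1$. Then $\|\nabla\Pi_j\phi\|_{L^2}\les2^{-j}$, and
$\|\Pi_j\phi\|_{L^\infty}\les2^{-jn/2}$ by Bernstein's inequality. With \eqref{tr1}
this gives
\[
(\Pi_j\phi)^\sharp(r)\les2^{-j/2}\min(1,2^{-j}r)^{(n-1)/2}.
\]
Now $|\int\phi\,\Pi_jF\,dx|\le\int F^\sharp(\Pi_j\phi)^\sharp\,dr$. Taking the
supremum over $\phi$ and integrating in time, we find
\[
2^{j(1-s)}\|\Pi_jF\|_{L^1L^2}\les\sum_{l\ge0}
2^{(j-l)/p}\min(1,2^{l-j})^{(n-1)/2}\cdot2^{l/p}\|F^\sharp\|_{L^1_tL^1_r(I_l)}.
\]
The kernel is summable in $j-l$ because $0<1/p<(n-1)/2$, so Young's inequality
applies.
\end{proof}

\begin{lem}[Summation]\label{lem-sum}
Let $p>2$. If finitely many functions $f_j\ge0$ on a measure space satisfy
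$\|f_j\|_{L^q}\le2^{j(1/q-1/p)}c_j$ for $q=2$ and $q=\infty$, then
$\|\sum_jf_j\|_{L^p}\les\|(c_j)\|_{\ell^p}$.
\end{lem}

\begin{proof}
By H\"older's inequality the hypothesis also holds for $q=2(p-1)$, which exceeds
$p$. So the tails $G_j=\sum_{i\ge j}f_i$ satisfy
\[
\|G_j\|_{L^q}\le2^{j(1/q-1/p)}\tilde c_j,\qquad
\tilde c_j=\sum_{i\ge j}2^{(i-j)(1/q-1/p)}c_i,\qquad
\|(\tilde c_j)\|_{\ell^p}\les\|(c_j)\|_{\ell^p}.
\]
We sum the inequalities $G_j^p-G_{j+1}^p\le pf_jG_j^{p-1}$ and integrate. Since
$(1/2-1/p)+(p-1)(1/q-1/p)=0$, the result is
\[
\Big\|\sum_jf_j\Big\|_{L^p}^p\le p\sum_j\|f_j\|_{L^2}\|G_j\|_{L^q}^{p-1}
\le p\sum_jc_j\tilde c_j^{\,p-1}\les\|(c_j)\|_{\ell^p}^p .\qedhere
\]
\end{proof}

\begin{lem}[Products]\label{lem-prod}
Let $n=3$ and $F_p$ satisfy \eqref{Fp}, or let $n\ge4$ and $F_p=u^2$. Let
$\|\cdot\|$ be the $L^2$ norm, at a fixed time, either over a bounded smooth domain
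in $\Sigma$ or over $\om\in\Sp^{n-1}$ at a fixed $r>R_0$. Then
$\sup|u|\les\|Z^{\le k}u\|$, the supremum being over the same set. If
$|u|,|v|\le1$, then
\begin{align*}
\|Z^{\le k}F_p(u)\|&\les\|Z^{\le k}u\|^p,\\
\|F_p(u)-F_p(v)\|&\les(\|Z^{\le k}u\|+\|Z^{\le k}v\|)^{p-1}\|u-v\| .
\end{align*}
On spheres the constants are independent of $r$.
\end{lem}

\begin{proof}
The set has dimension at most $n<2k$. By Sobolev's and H\"older's inequalities,
$H^k\subset L^\infty$, and $H^i\cdot H^j\subset L^2$ whenever $i,j\ge0$ and
$i+j\ge k$. Moreover $\|Z^bu\|_{H^{k-|b|}}\les\|Z^{\le k}u\|$, since the fields
$\nabla$ (respectively $\Omega$) span the tangent space. It remains to note that
\[
|Z^{\le k}F_p(u)|\les|u|^{p-2}\sum_{|b|+|c|\le k}|Z^bu||Z^cu|,\qquad
|F_p(u)-F_p(v)|\les(|u|+|v|)^{p-1}|u-v| .
\]
The first of these is Leibniz's rule for $u^2$, and the chain rule when $n=3$,
$k=2$.
\end{proof}

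\section{Space-time estimates}\label{sec-ST}

In this section we work on $[0,T]\times\R^n$ with $n\ge3$. For a symmetric tensor
$b$, write
\[
P_b=\pa_\al b^{\al\be}\pa_\be,\qquad
[b]=\|b\|_{\ell^1_1L^\infty}+\|\pa b\|_{\ell^2_1L^\infty}.
\]
We consider $P=P_\gm$ with $\gm=m+h$, where $h$ is smooth with bounded derivatives
and
\begin{equation}\label{small}
\|h\|_{\ell^0_1L^\infty}+[\pa h]\le\de .
\end{equation}
Here $\de=\de(n)>0$ is small, and the constants in this section depend only on $n$
and $p$. We use the following standard facts \cite[Section 6.3]{Ho}. For data in
$H^{i+1}\times H^i$ and $Pu\in L^1H^i$, the Cauchy problem has a unique solution in
$CH^{i+1}\cap C^1H^i$, in either time direction. The solution depends continuously
on the data and on $Pu$, and the speed of propagation is finite. In particular,
the integrations by parts below may be justified by approximation with smooth
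solutions of compact support in $x$.

Error terms will be measured in $N$ and in the dual norm
\[
\|G\|_{LE'}=\sup\Big|\int_0^\tau\!\!\int Gw\,dx\,dt\Big| .
\]
The supremum is over $0<\tau\le T$ and over $w$ in the energy class on $[0,\tau]$
with $w(\tau)=0$ and $\|w\|_{LE}\le1$. From \eqref{EN} we get
\begin{equation}\label{dn1}
\|G\|_{LE'}\les\|G\|_{L^1\dot H^{-1}},\qquad\|G\|_{LE'}\les\|\jr G\|_N ,
\end{equation}
and, if $z,\pa z\in\cE$,
\begin{equation}\label{dn2}
\|P_bz\|_N\les[b]\,\|\pa z\|_{LE},\qquad\|P_bz\|_{LE'}\les[b]\,\|z\|_{LE}.
\end{equation}
For the last bound, integrate by parts once. The boundary term at $t=0$ is at most
$\|\jr b\|_{L^\infty}\|\pa z(0)\|_{L^2}\|\jr^{-1}w(0)\|_{L^2}$.

\begin{thm}[Space-time estimates]\label{thm-ST}
Let $2\le p<\infty$ and assume \eqref{small}. If $u\in\cE$ solves $Pu=F+G$ with data
$(u_0,u_1)$, then
\begin{equation}\label{ST}
\|u\|_W\les\|u_0\|_{H^1}+\|u_1\|_{L^2\cap\dot H^{s-1}}+\|F\|_S+\|G\|_{N\cap LE'} .
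\end{equation}
\end{thm}

\subsection{Local energy}
We first recall the classical estimate, with its proof \cite{St,MeSo}.

\begin{lem}\label{lem-LE}
For $u\in\cE$ we have $\|u\|_{LE}\les\|\pa u(0)\|_{L^2}+\|Pu\|_N$. The same holds
with $\pa u(T)$ in place of $\pa u(0)$.
\end{lem}

\begin{proof}
Since $\|u\|_{LE}<\infty$ and $\de$ is small, it is enough to bound
$\|u\|_{LE}^2$ by a multiple of
\[
Q=\|\pa u(0)\|_{L^2}^2+\|Pu\|_N\|u\|_{LE}+\de\|u\|_{LE}^2 .
\]
The energy identity
\[
\frac{d}{dt}\int\big(\gm^{ij}\pa_iu\,\pa_ju-\gm^{00}(\pt u)^2\big)dx
=\int\big(\pt h^{\al\be}\pa_\al u\,\pa_\be u-2Pu\,\pt u\big)dx ,
\]
together with \eqref{EN} and Hardy's inequality, yields
\begin{equation}\label{en}
\|\pa u\|_{L^\infty L^2}^2+\|\jr^{-1}u\|_{L^\infty L^2}^2\les Q .
\end{equation}

Let $\rho=2^l$, $f=r/(r+\rho)$, $q=(n-1)f/(2r)$ and $Ku=f\pa_ru+qu$. Integration by
parts gives
\begin{multline*}
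-\iint P_mu\,Ku=\int\pt u\,Ku\,dx\Big|_0^T\\
+\iint\frac{f'}2\big((\pt u)^2+(\pa_ru)^2\big)
+\Big(\frac fr-\frac{f'}2\Big)\big(|\nabla u|^2-(\pa_ru)^2\big)-\frac{\Delta q}2u^2 .
\end{multline*}
Here
\[
\frac fr\ge f'=\frac\rho{(r+\rho)^2},\qquad
-\Delta q=\frac{n-1}2\cdot\frac{(n-3)r+(n-1)\rho}{r(r+\rho)^3}.
\]
So the last integrand is nonnegative, and on $A_l$ it is
$\gtrsim2^{-l}(|\pa u|^2+\jr^{-2}u^2)$.

Now $P_mu=Pu-P_hu$. Uniformly in $\rho\ge1$ we have
$|\nabla(f\om)|+q\les\jr^{-1}$ and $|\nabla q|\les\jr^{-2}$. In particular
$|\iint Pu\,Ku|\les Q$. In $\iint P_hu\,Ku$ we integrate by parts in $x^\al$. The
only term containing second derivatives is then
$\frac12h^{\al\be}f\pa_r(\pa_\al u\,\pa_\be u)$, and we integrate it by parts once
more. All terms at $t=0$ and $t=T$ are controlled by \eqref{en}, and by \eqref{EN}
the rest is
\[
\les\iint(|\pa h|+\jr^{-1}|h|)\,|\pa u|\,(|\pa u|+\jr^{-1}|u|)\les\de\|u\|_{LE}^2 .
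\]
Taking the supremum over $l$ proves the first claim. The second follows by
reversing time.
\end{proof}

\subsection{Duality}
Fix $\zeta\in C_0^\infty(\{|x|<3\})$ with $0\le\zeta\le1$ and $\zeta=1$ for
$|x|\le2$. For $l\ge0$ and $0<\tau\le T$, let $\theta(x)=2^{-l}\zeta(2^{-l}x)$ and
define the symmetric form
\[
B(u,v)=\int u(\tau)v(\tau)\,dx+\int_0^\tau\!\!\int\theta uv\,dx\,dt .
\]
Then $[\theta]\les1$ uniformly in $l$, and
\begin{equation}\label{BE}
\|u\|_E^2\simeq\sup_{l,\tau}B(u,u),\qquad u\in\cE .
\end{equation}

\begin{lem}\label{lem-dual}
Let $u,v\in\cE$, and let $(u_0,u_1)$ be the data of $u$. Then
\begin{equation}\label{dual1}
\|u\|_E\les\|u_0\|_{L^2}+\|u_1\|_{\dot H^{-1}}+\|Pu\|_{LE'} ,
\end{equation}
provided $Pu\in L^1L^2$. If moreover $u_0=u_1=0$, then, uniformly in $l$ and $\tau$,
\begin{equation}\label{dual2}
|B(u,v)|\les\|Pu\|_{L^1\dot H^{-2}}\|v\|_{LE}.
\end{equation}
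\end{lem}

\begin{proof}
Let $w$ solve the backward problem
\[
Pw=\theta v\ \text{ on }[0,\tau],\qquad w(\tau)=0,\quad
\pt w(\tau)=-v(\tau)/\gm^{00}.
\]
Norms of $w$ are taken over $[0,\tau]$. Since $P$ is formally self-adjoint, Green's
formula reads
\begin{equation}\label{green}
B(u,v)=\int_0^\tau\!\!\int w\,Pu\,dx\,dt
+\int\Big(\gm^{00}u_1w-u_0\big(\pa_i(\gm^{0i}w)+\gm^{0\be}\pa_\be w\big)\Big)\Big|_{t=0}dx .
\end{equation}
By Lemma \ref{lem-LE} and \eqref{EN}, $\|w\|_{LE}\les\|v\|_E$. As
$|\pa\gm|\les\jr^{-1}$, we obtain
\[
|B(u,v)|\les\big(\|Pu\|_{LE'}+\|u_1\|_{\dot H^{-1}}+\|u_0\|_{L^2}\big)\|v\|_E .
\]
Taking $v=u$ and using \eqref{BE} gives \eqref{dual1}.

For \eqref{dual2} we differentiate the backward problem. Its data lie in
$H^2\times H^1$ and $\theta v\in CH^1$, so $\pa w$ belongs to the energy class, and
\[
P\pa_\al w=\pa_\al(\theta v)-P_{\pa_\al h}w .
\]
By \eqref{EN} and \eqref{dn2}, the $N$ norm of the right side is
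$\les\|v\|_{LE}+\de\|\pa w\|_{LE}$. At $t=\tau$ we have $\nabla^2w=0$ and
$\nabla\pt w=-\nabla(v/\gm^{00})$, while $\pt^2w$ is given by the equation. Hence
$|\pa^2w|\les|\nabla v|+\jr^{-1}|v|$ there. We apply Lemma \ref{lem-LE} to $\pa w$
and absorb the term with $\de$, which gives
\[
\|\nabla^2w\|_{L^\infty L^2}\les\|\pa w\|_{LE}\les\|v\|_{LE}.
\]
Inserting this in \eqref{green} proves \eqref{dual2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ST}}
By \eqref{tr1}, Lemma \ref{lem-LE} and \eqref{dual1}, the solution with data
$(u_0,0)$ and forcing term $G$ satisfies \eqref{ST}. When $p=2$ we have $s-1=-1$,
and the same argument also covers the datum $u_1$. By linearity we may therefore
assume that $u_0=0$ and $G=0$, and that $u_1=0$ if $p=2$.

Let $v_j$ solve $Pv_j=\Pi_jF$ with data $(0,\Pi_ju_1)$, and put
\[
e_j=\|\Pi_ju_1\|_{L^2}+\|\Pi_jF\|_{L^1L^2},\qquad c_j=2^{j(1-s)}e_j .
\]
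By Plancherel's theorem, the inclusion $\ell^2\subset\ell^p$ and Lemma
\ref{lem-force},
\[
\|(c_j)\|_{\ell^p}\les\|u_1\|_{L^2\cap\dot H^{s-1}}+\|F\|_S .
\]
The series $\sum v_j$ converges to $u$ in $\cE$, and hence in $W$ by \eqref{tr1}.
Thus it suffices to prove $\|\sum v_j\|_W\les\|(c_j)\|_{\ell^p}$ for finite sums.
Lemma \ref{lem-LE} and \eqref{dual1}, with \eqref{bern} and \eqref{dn1}, give
\begin{equation}\label{piece}
\|v_j\|_{LE}\les e_j,\qquad\|v_j\|_E\les2^je_j .
\end{equation}

\emph{The case $p>2$.} Let $\mu$ be either the measure $dr$ at a fixed time, or the
measure $2^{-l}dt\,dr$ on $[0,T]\times I_l$. By \eqref{piece} and \eqref{tr1},
\[
\|v_j^\sharp\|_{L^2(\mu)}\les2^je_j=2^{j(1/2-1/p)}c_j,\qquad
\|v_j^\sharp\|_{L^\infty(\mu)}\les2^{j/2}e_j=2^{-j/p}c_j .
\]
Since $(\sum v_j)^\sharp\le\sum v_j^\sharp$, Lemma \ref{lem-sum} bounds
$(\sum v_j)^\sharp$ in $L^p(\mu)$ by a multiple of $\|(c_j)\|_{\ell^p}$, uniformly in
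$\mu$. This is the required estimate in $W$.

\emph{The case $p=2$.} Now $c_j=2^je_j$, and the $v_j$ have zero data. For $i\le j$,
it follows from \eqref{dual2}, \eqref{bern} and \eqref{piece} that
\[
|B(v_i,v_j)|\les2^{2i}e_i\,e_j=2^{i-j}c_ic_j .
\]
Hence $B(\sum v_j,\sum v_j)\les\sum_{i,j}2^{-|i-j|}c_ic_j\les\sum_jc_j^2$. We
conclude by \eqref{BE}, since $W=E$. \qed

\section{Long time existence}\label{sec-exist}

Fix a smooth radial function $\psi$ equal to $0$ for $r\le1$ and to $1$ for
$r\ge2$. Let $R\ge2(R_1+1)$ be a large power of $2$, to be chosen in Section
\ref{sec-lin}, and take $\chi(x)=\psi(x/R)$. The solution norms are
\[
\|u\|_{X^\nu}=\|\pa^{\le\nu}u\|_{LE_g}+\|Z^{\le\nu}(\chi u)\|_{W\cap LE}.
\]
For $T\ge2$ we set
\[
\kappa=\frac{(n-1)(p-1)}2,\qquad\ga=1+\frac1p-\kappa,\qquad
\Lambda_T=\begin{cases}T^\ga,&\ga>0,\\(\ln T)^{1/p},&\ga=0,\\1,&\ga<0.\end{cases}
\]
The precise form of our results is as follows.

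\begin{thm}\label{thm-main}
Let $n=3$, $p\ge2$ and $F_p$ satisfy \eqref{Fp}, or let $n\ge4$, $p=2$ and
$F_p=u^2$. Assume \eqref{H1} and \eqref{H2}. There are $R,c_0,C>0$ such that,
whenever $T\ge2$ and
\begin{equation}\label{cond}
\|(u_0,u_1)\|_{D^k}\le\ep,\qquad\Lambda_T\,\ep^{p-1}\le c_0,
\end{equation}
the problem \eqref{nlw} has a solution on $[0,T]\times\Sigma$ with
$\|u\|_{X^k}\le C\ep$. It is the only bounded solution with
$(u,\pt u)\in L^\infty([0,T];H^1\times L^2)$.
\end{thm}

Theorems \ref{thm1} and \ref{thm2} follow by solving \eqref{cond} for $T$. If $p=2$,
then $\ga=0$ for $n=4$ and $\ga<0$ for $n\ge5$. If $n=3$, then
$\ga=(1+2p-p^2)/p$. This vanishes at $p=1+\sqrt2$, where $p(p-1)=2+\sqrt2$. When
$\ga<0$, every $T$ is allowed and uniqueness yields a global solution. For $n=3$
and $p>p_c(3)$ this gives, in passing, global existence as in \cite{MW}.

\subsection{Proof of Theorem \ref{thm-main}}
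We need a linear and a nonlinear estimate, whose proofs are given afterwards.

\begin{lem}\label{lem-lin}
If $R$ is large enough, then for $0\le\nu\le k$ and $T\ge2$ the solution to
$\Box_gu=F$ with data $(u_0,u_1)$ satisfies
\[
\|u\|_{X^\nu}\les\|(u_0,u_1)\|_{D^\nu}+\|Z^{\le\nu}F\|_S .
\]
\end{lem}

\begin{lem}\label{lem-non}
For $T\ge2$ we have $\|u\|_{L^\infty}\les\|u\|_{X^k}$. If $|u|,|v|\le1$, then
\begin{align*}
\|Z^{\le k}F_p(u)\|_S&\les\Lambda_T\|u\|_{X^k}^p,\\
\|F_p(u)-F_p(v)\|_S&\les\Lambda_T(\|u\|_{X^k}+\|v\|_{X^k})^{p-1}\|u-v\|_{X^0}.
\end{align*}
\end{lem}

Let $u^{(0)}=0$, and let $u^{(i+1)}$ solve $\Box_gu^{(i+1)}=F_p(u^{(i)})$ with data
$(u_0,u_1)$. (If a boundary condition is imposed, start instead from a function
$u^{(0)}$ supported in $\{t\le1,\ r\le R\}$, with $\|u^{(0)}\|_{X^k}\les\ep$, whose
time derivatives of order at most $k$ at $t=0$ agree near $\pa\cK$ with those of the
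formal solution. The usual lifting of traces provides one. All iterates then have
these same derivatives, so each linear problem has compatible data.)

As long as the iterates are bounded by $1$, the two lemmas give
\begin{align*}
\|u^{(i+1)}\|_{X^k}&\les\ep+\Lambda_T\|u^{(i)}\|_{X^k}^p,\\
\|u^{(i+1)}-u^{(i)}\|_{X^0}&\les\Lambda_T
\big(\|u^{(i)}\|_{X^k}+\|u^{(i-1)}\|_{X^k}\big)^{p-1}\|u^{(i)}-u^{(i-1)}\|_{X^0}.
\end{align*}
Choose $C$ large and then $c_0$ small. Since $\Lambda_T\gtrsim1$, this forces $\ep$
to be small. By induction, $\|u^{(i)}\|_{X^k}\le C\ep$ and $|u^{(i)}|\le1$, and the
successive differences decrease geometrically in $X^0$. The limit $u$ satisfies
$\|u\|_{X^k}\le C\ep$ by weak lower semicontinuity. Then
$F_p(u^{(i)})\to F_p(u)$ in $S$, so $u$ solves \eqref{nlw}.

Finally, let $d$ be the difference of two bounded solutions of finite energy with
the same data. As $F_p$ is locally Lipschitz, \eqref{H2} with $\nu=0$ gives
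$\|\pt d(t)\|_{L^2}\le C'\int_0^t\|d(t')\|_{L^2}\,dt'$. Hence $d=0$ by Gronwall's
inequality. \qed

\subsection{Proof of Lemma \ref{lem-non}}
Let $\Sigma_R=\Sigma\cap\{r<2R\}$. For any $f$, the norm $\|f\|_{LE_g}$ controls $f$
in $L^2L^2(\Sigma_R)$ and $\pt f$ in $L^\infty L^2$. Averaging over unit time
intervals shows that it also controls $f$ in $L^\infty L^2(\Sigma_R)$. The
coefficients of $Z$ are bounded on $\Sigma_R$, so
\[
\|Z^{\le\nu}u\|_{L^qL^2(\Sigma_R)}\les\|u\|_{X^\nu},\qquad2\le q\le\infty .
\]
For functions supported in $\Sigma_R$ the norm of $S$ is equivalent to that of
$L^1L^2$. Thus Lemma \ref{lem-prod}, with $q=\infty$ and $q=p$ above, gives all three
estimates in $\Sigma_R$.

For $r\ge2R$ we have $\chi u=u$. Put $U=\sum_{|a|\le k}(Z^au)^\sharp$, and define $V$
in the same way from $v$. Lemma \ref{lem-prod} on spheres gives
$|u|\les r^{-(n-1)/2}U$, which is $\les\|u\|_{X^k}$ by \eqref{tr2}. It also gives,
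for $|a|\le k$,
\[
(Z^aF_p(u))^\sharp\les r^{-\kappa}U^p,\qquad
(F_p(u)-F_p(v))^\sharp\les r^{-\kappa}(U+V)^{p-1}(u-v)^\sharp .
\]
For $q=1,2$ and $2^l\ge2R$, it follows from \eqref{tr2} that
\[
2^{l/p}\|(Z^aF_p(u))^\sharp\|_{L^1_tL^q_r(I_l)}
\les2^{l(1/p-\kappa)}\|U\|_{L^p_tL^{pq}_r(I_l)}^p
\les2^{l\ga}\min(1,2^{-l}T)\,\|u\|_{X^k}^p .
\]
By H\"older's inequality the difference obeys the same bound, with
$(\|u\|_{X^k}+\|v\|_{X^k})^{p-1}\|u-v\|_{X^0}$ in place of $\|u\|_{X^k}^p$. Since
$\ga\le1/2$,
\[
\big\|\big(2^{l\ga}\min(1,2^{-l}T)\big)_{l\ge0}\big\|_{\ell^p}\les\Lambda_T ,
\]
and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem-lin}}\label{sec-lin}
\emph{Step 1: the operator near infinity.} Let
\[
h^{\al\be}=\psi(2x/R)\big(|g|^{1/2}g^{\al\be}-m^{\al\be}\big),\qquad P=P_{m+h},
\]
so that $P=|g|^{1/2}\Box_g$ for $r\ge R$. The map $g\mapsto|g|^{1/2}g^{-1}$ is smooth
near $m$ and commutes with rotations. Let $h_1$ be defined like $h$, with $m+g_1$ in
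place of $g$, and let $h_2=h-h_1$. Then $h_1$ is radial, and \eqref{H1} implies
\begin{equation}\label{tails}
\|\pa^ah_j\|_{\ell^{|a|+j-1}_1L^\infty}\to0\quad\text{as }R\to\infty,\qquad j=1,2,
\end{equation}
for each $a$, because these norms are bounded by tails of convergent series. In
particular \eqref{small} holds for large $R$.

Each field $Z$ has affine coefficients, and a direct computation gives
\[
[Z,P_b]=P_{\cL_Zb},\qquad
(\cL_Zb)^{\al\be}=Zb^{\al\be}-b^{\mu\be}\pa_\mu Z^\al-b^{\al\mu}\pa_\mu Z^\be .
\]
Since $\cL_Zm=0$, we obtain for $|a|\le k$
\begin{equation}\label{comm}
PZ^av=Z^aPv-\sum P_bZ^cv .
\end{equation}
The sum is finite, and in each term $|c|<|a|$ and $b=\cL_Z^dh$ with $1\le|d|\le k$.
Now $\cL_\Omega h=\cL_\Omega h_2$ and $\cL_\pa h=\pa h$, so each $\cL_Zh$ satisfies
the bounds \eqref{tails} with $j=2$. Further applications of $\cL_Z$ preserve these
bounds. Hence $[b]\to0$ as $R\to\infty$, for every $b$ in \eqref{comm}.

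Suppose that $v$ is smooth with compact support in $x$. We apply Lemma
\ref{lem-LE}, whose constant does not depend on $R$, to \eqref{comm}. By
\eqref{dn2}, $\|P_bZ^cv\|_N\les[b]\|Z^{\le\nu}v\|_{LE}$ for $|c|<\nu$. We fix $R$ so
large that these terms can be absorbed, and get
\[
\|Z^{\le\nu}v\|_{LE}\les\|\pa Z^{\le\nu}v(0)\|_{L^2}+\|Z^{\le\nu}Pv\|_N .
\]
From now on constants may depend on $R$. The equation expresses $\pt^2v$ through
$\nabla\pa v$, $\pa v$ and $Pv$, with coefficients whose $Z$ derivatives are bounded.
We use it repeatedly to remove the higher time derivatives at $t=0$. For $\nu\ge1$
this produces the term $\|Z^{\le\nu-1}Pv(0)\|_{L^2}$, which is
$\les\|Z^{\le\nu}Pv\|_{L^1([0,1];L^2)}$. So, if $Pv=f_1+f_2$,
\begin{multline}\label{ZLE}
\|Z^{\le\nu}v\|_{LE}\les\|Y^{\le\nu}v(0)\|_{H^1}+\|Y^{\le\nu}\pt v(0)\|_{L^2}\\
+\|Z^{\le\nu}f_1\|_{L^1L^2}+\|Z^{\le\nu}f_2\|_{\ell^{1/2}_1L^2L^2}.
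\end{multline}
By approximating the data, $f_1$ and $f_2$, we see that \eqref{ZLE} holds, with
$Z^{\le\nu}v\in\cE$, for any solution of finite energy for which the right side is
finite.

\emph{Step 2: the local energy norms.} Let
$H=\|(u_0,u_1)\|_{D^\nu}+\|Z^{\le\nu}F\|_S$. By \eqref{H2},
$\|\pa^{\le\nu}u\|_{LE_g}\les H$. The function $v=\chi u$ solves $Pv=f_1+f_2$ on
$[0,T]\times\R^n$, where
\[
f_1=\chi|g|^{1/2}F,\qquad f_2=[P,\chi]u .
\]
The operator $[P,\chi]$ has order one and is supported in $R\le r\le2R$, where
$\psi_{R_1}=1$. Therefore
\begin{equation}\label{f12}
\|Z^{\le\nu}f_1\|_S+\|\jr Z^{\le\nu}f_2\|_{\ell^{1/2}_1L^2L^2}\les H ,
\end{equation}
and \eqref{ZLE} gives $\|Z^{\le\nu}v\|_{LE}\les H$.

\emph{Step 3: the norm in $W$.} Let $|a|\le\nu$. Suppose first that $Z^a$ contains a
factor $\pa$. Since $[\Omega,\pa]$ is a linear combination of the fields $\pa$, the
product $Z^a$ is a linear combination of terms $\pa Z^c$ with $|c|<|a|$. Then
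$\|Z^av\|_E+\|Z^av\|_{LE}\les H$ by Step 2, and $\|Z^av\|_W\les H$ by \eqref{tr1}.

Otherwise $Z^a=\Omega^a$. In this case $\Omega^av$ has data
$(\chi\Omega^au_0,\chi\Omega^au_1)$, and by \eqref{comm}
\[
P\Omega^av=\Omega^af_1+G,\qquad G=\Omega^af_2-\sum P_bZ^cv .
\]
By \eqref{dn1}, \eqref{dn2}, \eqref{f12} and Step 2, we have
$\|\Omega^af_1\|_S+\|G\|_{N\cap LE'}\les H$. Theorem \ref{thm-ST} now gives
$\|\Omega^av\|_W\les H$. \qed

\section{Discussion}\label{sec-disc}

\subsection{Weighted norms}\label{sec-norms}
Let us check that Theorem \ref{thm-main} contains the precise statements
\cite[Theorems 5.1, 6.1 and 7.1]{Wang}. The norms of the data used there dominate
\eqref{data}. Treating $r<2R$ and $r\ge2R$ separately, we see that
$\|Z^{\le k}u\|_{LE_g}\les\|u\|_{X^k}$. For $\al\le1/p$, we use the second term of
the $W$ norm on the annuli with $2^l\le T$, and the first term on the rest. This
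gives
\[
\int_0^T\!\!\int_{2R}^\infty r^{\al p-1}\big((Z^au)^\sharp\big)^p\,dr\,dt
\les\Big(\sum_{2^l\le T}2^{l\al p}+T^{\al p}\Big)\ep^p,\qquad|a|\le k .
\]
The factor in parentheses is $O(T^{\al p})$, $O(\ln T)$ or $O(1)$ according as
$\al>0$, $\al=0$ or $\al<0$. These are the bounds in the spaces $WS_{p,\al}$ of
\cite{Wang}. For $n\ge4$ and $p=2$, the choice $\al=(3-n)/4$, together with the bound
in $LE_g$, controls $\jr^{-(n-1)/4}Z^{\le k}u$ in $L^2L^2$. The choice $\al=(4-n)/2$
and H\"older's inequality with $L^\infty L^2$ control $r^{-(n-3)/4}Z^{\le k}u$ in
$L^4L^2(r\ge2R)$, with a factor $(\ln T)^{1/4}$ if $n=4$.

\subsection{Black hole space-times}
The Schwarzschild and slowly rotating Kerr space-times satisfy \eqref{H1} and
\eqref{H2}, see \cite{MMTT,TaTo} and the account in \cite[Section 8]{Wang}. On these
backgrounds, small solutions with $p=1+\sqrt2$ therefore exist up to time
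$\exp(c\ep^{-2-\sqrt2})$. For the Schwarzschild space-time this has the same order as
the upper bound of Lai and Zhou \cite[Theorem 1.2]{LaZh}.

\subsection{Other backgrounds}
The hypotheses also hold for the nontrapping exterior domains, the nontrapping
asymptotically Euclidean manifolds, and the small time-dependent perturbations of
$m$ described in \cite[Section 8]{Wang}. In each of these settings Theorems
\ref{thm1} and \ref{thm2} give lower bounds of the same order as the lifespan on
Minkowski space-time.

\begin{thebibliography}{99}

\bibitem{AMW} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture for
the wave equation with scattering damping}, arXiv:2610.14614.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An
introduction}, Springer, 1976.

\bibitem{ChLe} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non
lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations 121
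(1995), 314--328.

\bibitem{DFW} W. Dai, D. Fang and C. Wang, \emph{Lifespan of solutions to the
Strauss type wave system on asymptotically flat space-times}, arXiv:2010.04309.

\bibitem{FaWa} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with angular
regularity and their applications}, Forum Math. 23 (2011), 181--205.

\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge and Y. Zhou,
\emph{On abstract Strichartz estimates and the Strauss conjecture for nontrapping
obstacles}, Trans. Amer. Math. Soc. 362 (2010), 2789--2809.

\bibitem{Ho} L. H\"ormander, \emph{Lectures on nonlinear hyperbolic differential
equations}, Springer, 1997.

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in
three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

\bibitem{LaZh} N.-A. Lai and Y. Zhou, \emph{Blow-up and lifespan estimate to a
nonlinear wave equation in Schwarzschild spacetime}, arXiv:2212.09046.

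\bibitem{LiZh} T.-T. Li and Y. Zhou, \emph{A note on the life-span of classical
solutions to nonlinear wave equations in four space dimensions}, Indiana Univ.
Math. J. 44 (1995), 1207--1248.

\bibitem{Ld} H. Lindblad, \emph{Blow-up for solutions of $\Box u=|u|^p$ with small
initial data}, Comm. Partial Differential Equations 15 (1990), 757--821.

\bibitem{LMSTW} H. Lindblad, J. Metcalfe, C. D. Sogge, M. Tohaneanu and C. Wang,
\emph{The Strauss conjecture on Kerr black hole backgrounds}, Math. Ann. 359 (2014),
637--661.

\bibitem{LdSo} H. Lindblad and C. D. Sogge, \emph{Long-time existence for small
amplitude semilinear wave equations}, Amer. J. Math. 118 (1996), 1047--1135.

\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru and M. Tohaneanu,
\emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm. Math.
Phys. 293 (2010), 37--83.

\bibitem{MeSo} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of quasilinear
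wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math.
Anal. 38 (2006), 188--209.

\bibitem{MeTa} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive
estimates for variable coefficient wave equations}, Math. Ann. 353 (2012),
1183--1237.

\bibitem{MW} J. Metcalfe and C. Wang, \emph{The Strauss conjecture on asymptotically
flat space-times}, SIAM J. Math. Anal. 49 (2017), 4579--4594.

\bibitem{St} J. Sterbenz, \emph{Angular regularity and Strichartz estimates for the
wave equation}, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005),
187--231.

\bibitem{Strauss77} W. A. Strauss, \emph{Existence of solitary waves in higher
dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Strauss81} W. A. Strauss, \emph{Nonlinear scattering theory at low energy},
J. Funct. Anal. 41 (1981), 110--133.

\bibitem{TaWa} H. Takamura and K. Wakasa, \emph{The sharp upper bound of the lifespan
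of solutions to critical semilinear wave equations in high dimensions},
J. Differential Equations 251 (2011), 1157--1171.

\bibitem{TaTo} D. Tataru and M. Tohaneanu, \emph{A local energy estimate on Kerr
black hole backgrounds}, Int. Math. Res. Not. (2011), 248--292.

\bibitem{Wang} C. Wang, \emph{Long time existence for semilinear wave equations on
asymptotically flat space-times}, Comm. Partial Differential Equations 42 (2017),
1150--1174. Numbering refers to arXiv:1504.05652.

\bibitem{WaYu} C. Wang and X. Yu, \emph{Concerning the Strauss conjecture on
asymptotically Euclidean manifolds}, J. Math. Anal. Appl. 379 (2011), 549--566.

\bibitem{Zh} Y. Zhou, \emph{Blow up of classical solutions to $\Box u=|u|^{1+\al}$ in
three space dimensions}, J. Partial Differential Equations 5 (1992), 21--32.

\end{thebibliography}

\end{document}
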